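\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Maximal Calder\'on-Zygmund operators]
{A short proof of the noncommutative maximal estimates for Calder\'on-Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal inequalities of Hong, Lai, Ray and Xu for truncated Calder\'on-Zygmund operators on operator-valued functions, with the same order of constants. The strong type $(p,p)$ estimate comes from applying the scalar Cotlar inequality to the functions $\tau(af(\cdot))$ with $a\geq0$. The weak type $(1,1)$ estimate is proved directly for the sharp truncations. The accompanying convergence statement needs an additional hypothesis: we give a counterexample, and prove the statement under a necessary and sufficient condition.
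\end{abstract}

\maketitle

\section{Introduction}

This paper concerns maximal singular integrals of functions with values in a noncommutative $L_p$-space. Its aim is to show that, for standard kernels, their theory is very close to the scalar one.

We begin with the notation. A complex function $k$, defined off the diagonal of $\R^d\times\R^d$, is a \emph{standard} kernel if there are $A>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{size}
|k(x,y)|\leq A|x-y|^{-d}
\end{equation}
and, for $|x-y|\geq2|y-z|$,
\begin{equation}\label{reg}
|k(x,y)-k(x,z)|+|k(y,x)-k(z,x)|\leq A\frac{|y-z|^\gamma}{|x-y|^{d+\gamma}}.
\end{equation}
A Calder\'on-Zygmund (CZ) operator with kernel $k$ is a bounded operator $T$ on $L_2(\R^d)$ such that, for bounded $u$ of compact support,
\begin{equation}\label{rep}
Tu(x)=\int_{\R^d}k(x,y)u(y)\,dy\quad\text{for a.e. }x\notin\operatorname{supp}u.
\end{equation}
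Let $\M\neq\{0\}$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and give $\cN=L_\infty(\R^d)\overline\otimes\M$ the trace $\varphi=\int\otimes\,\tau$. We also write $T$ for $T\otimes\mathrm{id}$. The truncations of $T$ and the Hardy-Littlewood averages are
$$T_\eps f(x)=\int_{|x-y|>\eps}k(x,y)f(y)\,dy,\qquad
M_rf(x)=\frac1{|B(x,r)|}\int_{B(x,r)}f(y)\,dy,$$
where $B(x,r)$ is the closed ball. The letter $C$ and the constants implicit in $\lesssim$ depend only on $d$, $\gamma$, $A$ and the norm of $T$ on $L_2(\R^d)$.

In this setting the maximal inequalities for $(M_r)_{r>0}$ are due to Mei \cite{M}, and the weak type $(1,1)$ of $T$ is due to Parcet \cite{P}; see \cite{CCP} for a simpler proof. Hong, Lai and Xu \cite{HLX} showed that a strong type estimate for $(T_\eps)_{\eps>0}$ implies the weak type $(1,1)$, and they proved both for standard convolution kernels. Their criterion was recently extended to convolution kernels satisfying H\"ormander's condition \cite{HWWX}. The non-convolution case, left open in \cite{HLX}, was settled by Hong, Lai, Ray and Xu \cite[Theorem 1.1]{HLRX}. We reprove their theorem, with a correction to its last part.

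\begin{thm}\label{main}
Let $T$ be a CZ operator with standard kernel $k$.
\begin{itemize}
\item[(i)] If $1<p<\infty$ and $f\in L_p(\cN)$, then
$$\big\|{\sup_{\eps>0}}^+T_\eps f\big\|_p\leq C\frac{p^4}{(p-1)^3}\|f\|_p.$$
\item[(ii)] If $f\in L_1(\cN)$ and $\lambda>0$, then some projection $e\in\cN$ satisfies
$$\sup_{\eps>0}\|e(T_\eps f)e\|_\infty\leq\lambda\quad\text{and}\quad\varphi(e^\perp)\leq C\frac{\|f\|_1}\lambda.$$
\item[(iii)] Let $1\leq p<\infty$. Suppose that $\eps_j\to0$ and that $T_{\eps_j}\to T_0$ in the weak operator topology of $\mathcal B(L_2(\R^d))$. Then $T_{\eps_j}f\xrightarrow{b.a.u.}T_0f$ for all $f\in L_p(\cN)$ if and only if
\begin{equation}\label{pv}
I_{\eps_j}(x):=\int_{\eps_j<|x-y|\leq1}k(x,y)\,dy\quad\text{converges for a.e. }x.
\end{equation}
\end{itemize}
\end{thm}

\begin{remark}
Parts (i) and (ii) are exactly those of \cite{HLRX}. In the arXiv version of that paper, the convergence in (iii) is asserted without \eqref{pv}, which is the classical condition for the existence of principal values (see \cite[Section 4.1]{G}). That assertion is false, even for $\M=\mathbb C$: for the operator of Example \ref{ex}, condition \eqref{pv} fails along every sequence $\eps_j\to0$. The step that breaks down is the claim that $(T_{\eps_j}g)_j$ is uniformly Cauchy for smooth $g$. Part (iii) above covers every case in which the assertion is true.
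\end{remark}

We turn to the method. As in \cite{HLRX}, part (i) rests on a Cotlar inequality. Call $T$ \emph{real} if $k$ is real and $T$ preserves real-valued functions.

\begin{prop}\label{cotlar}
Let $T$ be a real CZ operator, let $1<p<\infty$, and let $f\in L_p(\cN)$ be selfadjoint. If $F\in L_p(\cN)_+$ satisfies $M_r(|Tf|+|f|)\leq F$ for all $r>0$, then
$$-CF\leq T_\eps f\leq CF\quad\text{for all }\eps>0.$$
\end{prop}

The Cotlar inequality of \cite[Proposition 1.3]{HLRX} involves $M_r(Tf)$ and $(M_rf^s)^{1/s}$ with $s>1$. It is proved by mollifying $Tf$, passing to $T_0$, splitting the error kernel into four pieces, and combining a local $L_{s'}$ bound for truncated integrals of $k$ with an operator H\"older inequality. All these steps disappear if one averages $|Tf|$ in place of $Tf$, which costs nothing in $L_p$. The proposition then follows from its scalar case by testing against positive functionals, and no exponent $s>1$ is needed. Such testing is of course a standard device. It works here because one majorant $F$ serves all the functionals at once.

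Part (ii) is obtained in \cite{HLRX} by quoting \cite[Theorem 1.1]{HLX}. We prove it in full. As in \cite{HLX}, we use the decomposition of Cadilhac, Conde-Alonso and Parcet \cite{CCP} and apply the strong type estimate to the good part. For the bad part we follow the classical idea of separating the cubes that cross the sphere $|x-y|=\eps$ (see e.g. \cite{G03}). Their total contribution is $O(\lambda)$ in operator norm, so the reduction to smooth lacunary truncations in \cite{HLX} is unnecessary. Our argument uses \eqref{reg}, whereas the criterion of \cite{HLX} also covers rougher kernels.

\section{Preliminaries}

\subsection{Noncommutative $L_p$-spaces}
Let $\mathcal S_\M$ be the ideal of $\M$ spanned by the positive elements whose support has finite trace. For $1\leq p<\infty$, its completion in the norm $\|a\|_p=\tau(|a|^p)^{1/p}$ is $L_p(\M)$. We identify $L_p(\cN)$ with $L_p(\R^d;L_p(\M))$, ordered pointwise almost everywhere. If $f\in L_p(\cN)$, then by \eqref{size} $T_\eps f(x)$ exists as a Bochner integral for every $x$. For projections we write $e^\perp=1-e$, and we use freely that $\varphi((\bigwedge_ne_n)^\perp)\leq\sum_n\varphi(e_n^\perp)$.

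\subsection{Noncommutative $\ell_\infty$-valued $L_p$-spaces}
Following Pisier \cite{Pi} and Junge \cite{J}, the norm $\|{\sup_i}^+x_i\|_p$ of a family in $L_p(\cN)$ is the infimum of $\|a\|_{2p}\sup_i\|y_i\|_\infty\|b\|_{2p}$ over all factorizations $x_i=ay_ib$. When the $x_i$ are selfadjoint,
\begin{equation}\label{order}
\big\|{\sup_i}^+x_i\big\|_p=\inf\{\|F\|_p:\ F\in L_p(\cN)_+,\ \pm x_i\leq F\text{ for all }i\};
\end{equation}
see \cite[Remark 4.1]{CXY}.

\subsection{Almost uniform convergence}
Only the bilateral notion is needed.

\begin{definition}
We write $x_j\xrightarrow{b.a.u.}x$ if there are projections $e\in\cN$, with $\varphi(e^\perp)$ arbitrarily small, for which $\|e(x_j-x)e\|_\infty\to0$.
\end{definition}

\subsection{Some auxiliary lemmas}
We quote two results, both of which are also used in \cite{HLRX}. Neither involves truncations. The first is Mei's maximal inequality \cite{M}; see \cite{JX} for the order of the constant.

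\begin{lemma}\label{mei}
Let $1<p<\infty$ and $h\in L_p(\cN)_+$. There is $F\in L_p(\cN)_+$ with $M_rh\leq F$ for all $r>0$ and $\|F\|_p\lesssim\frac{p^2}{(p-1)^2}\|h\|_p$.
\end{lemma}

The second is \cite[Theorem A]{P}, which is classical when $\M=\mathbb C$.

\begin{lemma}\label{parcet}
A CZ operator $T$ satisfies $\|Tf\|_p\lesssim\frac{p^2}{p-1}\|f\|_p$ for $1<p<\infty$, and $\lambda\,\varphi(\chi_{(\lambda,\infty)}(|Tf|))\lesssim\|f\|_1$ for $\lambda>0$.
\end{lemma}

The next lemma is not used for the strong type estimate. It is the decomposition of \cite{CCP}, built on Cuculescu's projections \cite{Cu}, in a finite form as in \cite{HWWX}. Property (c) is an elementary variant of the off-diagonal estimates of \cite{CCP,HLX}. By a \emph{step function} we mean a finite sum of terms $\chi_Q\otimes m$, with $Q$ a dyadic cube and $m\in\mathcal S_\M$.

\begin{lemma}\label{cz}
Let $f\geq0$ be a step function and $\lambda>0$. There are a finite set $\cF$ of dyadic cubes, projections $p_Q\in\M$, and a decomposition $f=g+\sum_{Q\in\cF}b_Q$ into selfadjoint step functions such that:
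\begin{itemize}
\item[(a)] $\|g\|_2^2\leq2^d\lambda\|f\|_1$ and $\lambda\sum_{Q\in\cF}|Q|\tau(p_Q)\leq\|f\|_1$;
\item[(b)] $b_Q$ vanishes outside $Q$, $\int b_Q=0$, and $p_Q^\perp b_Qp_Q^\perp=0$;
\item[(c)] for every measurable $h:Q\to[-1,1]$,
$$\Big\|\int_Qhb_Q\Big\|_\infty\leq2^{d+2}\lambda|Q|,\qquad
\Big\|\int_Qhb_Q\Big\|_1\leq2^{d+2}\lambda|Q|\tau(p_Q).$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cQ_n$ be the set of dyadic cubes of side $2^{-n}$. Write $\widehat Q$ for the parent of $Q$ and $f_Q$ for the mean of $f$ on $Q$. Choose $n_0<n_1$ so that $f_Q\leq\lambda$ for all $Q\in\cQ_{n_0}$ and $f$ is constant on each cube of $\cQ_{n_1}$. Put $q_Q=1$ for $Q\in\cQ_{n_0}$. For $Q\in\cQ_n$ with $n_0<n\leq n_1$, define recursively
$$p_Q=\chi_{(\lambda,\infty)}(q_{\widehat Q}f_Qq_{\widehat Q}),\qquad q_Q=q_{\widehat Q}-p_Q,$$
$$b_Q=\big(q_{\widehat Q}(f-f_Q)q_{\widehat Q}-q_Q(f-f_Q)q_Q\big)\chi_Q.$$
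Let $\cF$ be the finite set of cubes with $p_Q\neq0$; for the others $b_Q=0$. Property (b) holds because $p_Q^\perp q_{\widehat Q}=p_Q^\perp q_Q=q_Q$. By construction $q_Qf_Qq_Q\leq\lambda$. Since $f_Q\leq2^df_{\widehat Q}$, it follows that
\begin{equation}\label{cuc}
q_{\widehat Q}f_Qq_{\widehat Q}\leq2^d\lambda,\qquad\lambda p_Q\leq p_Qf_Qp_Q\leq2^d\lambda p_Q.
\end{equation}

As $p_Q$ commutes with $q_{\widehat Q}f_Qq_{\widehat Q}$, we have $q_{\widehat Q}f_Qq_{\widehat Q}-q_Qf_Qq_Q=p_Qf_Qp_Q$. The other terms of $\sum b_Q$ telescope, so on a cube $R\in\cQ_{n_1}$,
$$g:=f-\sum_{Q\in\cF}b_Q=q_Rf_Rq_R+\sum_{Q\in\cF,\ Q\supseteq R}p_Qf_Qp_Q.$$
The projections on the right are mutually orthogonal. Hence \eqref{cuc} gives $\lambda\sum_Q\chi_Q\otimes p_Q\leq g\leq2^d\lambda$. Since $\varphi(g)=\varphi(f)$, we obtain (a).

For (c), put $a=q_{\widehat Q}\big(\int_Qh(f-f_Q)\big)q_{\widehat Q}$. From $\pm h(f-f_Q)\leq f+f_Q$ and \eqref{cuc} we get $\|a\|_\infty\leq2^{d+1}\lambda|Q|$. Both bounds now follow from
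\[
\int_Qhb_Q=a-q_Qaq_Q=p_Qa+q_Qap_Q.\qedhere
\]
\end{proof}

\section{The noncommutative Cotlar inequality}

This section contains the proof of Proposition \ref{cotlar}. We start from Cotlar's scalar inequality, and recall its textbook proof (see \cite[Chapter I, \S7]{St}) to make clear that it holds at every point.

\begin{lemma}\label{scalar}
Let $T$ be a CZ operator, $1<p<\infty$ and $u\in L_p(\R^d)$. For all $x\in\R^d$ and $\eps>0$,
$$|T_\eps u(x)|\leq C\sup_{r>0}M_r(|Tu|+|u|)(x).$$
\end{lemma}

\begin{proof}
Call the supremum $\mu$; we may assume $0<\mu<\infty$. Let $v=u\chi_{B(x,\eps)}$ and $B=B(x,\eps/2)$. By density, \eqref{rep} applies to $u-v$. So by \eqref{reg}, for a.e. $z\in B$,
$$|T_\eps u(x)-Tu(z)+Tv(z)|\leq A\int_{|x-y|>\eps}\frac{\eps^\gamma|u(y)|}{|x-y|^{d+\gamma}}\,dy\lesssim\sum_{n\geq1}2^{-n\gamma}\mu\lesssim\mu.$$
We have $\int_B|Tu|\leq\mu|B|$ and $\|v\|_1\leq2^d\mu|B|$. By Chebyshev's inequality and the scalar weak type $(1,1)$ of $T$, the set of $z\in B$ with $|Tu(z)|+|Tv(z)|>K\mu$ has measure at most $C|B|/K$. Take $K=2C$ and use the displayed estimate at a point $z$ outside this set.
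\end{proof}

\begin{proof}[Proof of Proposition \ref{cotlar}]
Put $h=|Tf|+|f|$. For almost every $x$ we have $M_rh(x)\leq F(x)$ for all rational $r>0$, and hence for all $r>0$ by continuity. Fix such an $x$.

Let $a\in L_{p'}(\M)_+$, where $1/p+1/p'=1$, and set $u(y)=\tau(af(y))$. Then $u\in L_p(\R^d)$ and $T_\eps u(x)=\tau(aT_\eps f(x))$. Also $Tu=\tau(aTf(\cdot))$, since this holds for elementary tensors and both sides are continuous in $f$. Now $f$ and $Tf$ are selfadjoint, and $|\tau(ab)|\leq\tau(a|b|)$ for selfadjoint $b$ because $\pm b\leq|b|$. Thus $|Tu|+|u|\leq\tau(ah(\cdot))$ almost everywhere, and Lemma \ref{scalar} gives
$$|\tau(aT_\eps f(x))|\leq C\sup_{r>0}\tau(aM_rh(x))\leq C\tau(aF(x)).$$
Since $a\geq0$ is arbitrary and $T_\eps f(x)$ is selfadjoint, $\pm T_\eps f(x)\leq CF(x)$. In particular $T_\eps f\in L_p(\cN)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\overline Tu=\overline{T\overline u}$. Then $(T+\overline T)/2$ and $(T-\overline T)/2i$ are real CZ operators with kernels $\operatorname{Re}k$ and $\operatorname{Im}k$. In (i) and (ii) we may therefore assume that $T$ is real.

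\begin{proof}[Proof of Theorem \ref{main} (i)]
We may take $f$ selfadjoint. Apply Lemma \ref{mei} to $h=|Tf|+|f|$. By Proposition \ref{cotlar}, \eqref{order} and Lemma \ref{parcet},
\[
\big\|{\sup_{\eps>0}}^+T_\eps f\big\|_p\lesssim\|F\|_p\lesssim\frac{p^2}{(p-1)^2}\big(\|Tf\|_p+\|f\|_p\big)\lesssim\frac{p^4}{(p-1)^3}\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Suppose first that $f$ is a positive step function, and decompose it by Lemma \ref{cz}. By (i) with $p=2$ and property (a), there is $G\geq0$ with
$$\pm T_\eps g\leq G\quad(\eps>0),\qquad\|G\|_2^2\lesssim\lambda\|f\|_1.$$
For $Q\in\cF$ with center $c_Q$ and diameter $\delta_Q$, let $Q^*=B(c_Q,2\delta_Q)$. Define
$$\zeta(x)=\bigwedge_{Q:\,x\in Q^*}p_Q^\perp,\qquad H(x)=\sum_{Q:\,x\notin Q^*}|Tb_Q(x)|.$$
Then $\varphi(\zeta^\perp)\leq\sum_Q|Q^*|\tau(p_Q)\lesssim\|f\|_1/\lambda$ by (a). For $x\notin Q^*$ we have $Tb_Q(x)=\int_Q(k(x,y)-k(x,c_Q))b_Q(y)\,dy$ by (b). Hence \eqref{reg}, (c) and (a) give
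$$\|H\|_1\lesssim\sum_Q\lambda|Q|\tau(p_Q)\int_{\R^d\setminus Q^*}\frac{\delta_Q^\gamma\,dx}{|x-c_Q|^{d+\gamma}}\lesssim\|f\|_1.$$
By Chebyshev's inequality, the projection
$$e=\zeta\wedge\chi_{[0,\lambda]}(G)\wedge\chi_{[0,\lambda]}(H)$$
satisfies $\varphi(e^\perp)\lesssim\|f\|_1/\lambda$.

Now fix $x$ and $\eps$, and sort the cubes of $\cF$ into three classes.
\begin{itemize}
\item If $x\in Q^*$, then $\zeta(x)T_\eps b_Q(x)\zeta(x)=0$ by (b).
\item If $x\notin Q^*$ and $Q$ is contained in or disjoint from $B(x,\eps)$, then $T_\eps b_Q(x)$ equals $0$ or $Tb_Q(x)$. The sum of these terms lies between $-H(x)$ and $H(x)$.
\item Any other cube meets both $B(x,\eps)$ and its complement, and has $x\notin Q^*$. Hence $\delta_Q\leq\eps$, and $Q$ lies in the shell $\{y:\,||x-y|-\eps|\leq\delta_Q\}$, whose measure is $\lesssim\eps^{d-1}\delta_Q$. Dyadic cubes of equal size are disjoint, so \eqref{size} and the first bound in (c) give, for the sum over this class,
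$$\sum_Q\|T_\eps b_Q(x)\|_\infty\lesssim\frac\lambda{\eps^d}\sum_Q|Q|\lesssim\frac\lambda{\eps^d}\sum_{n:\,2^{-n}\leq\eps}\eps^{d-1}2^{-n}\lesssim\lambda.$$
\end{itemize}
Therefore $\pm\zeta(T_\eps f)\zeta\leq\zeta(G+H+C\lambda)\zeta$, and so $\|e(T_\eps f)e\|_\infty\leq(C+2)\lambda$ for every $\eps$. Rescaling $\lambda$ proves (ii) for positive step functions. Splitting into four positive parts gives it for all step functions.

For general $f\in L_1(\cN)$, write $f=\sum_{n\geq1}f_n$ with step functions $f_n$ such that $\|f_n\|_1\leq5\cdot4^{-n}\|f\|_1$. Take the projection $e_n$ for $f_n$ at level $2^{-n}\lambda$, and let $e=\bigwedge_ne_n$. Then $\varphi(e^\perp)\lesssim\|f\|_1/\lambda$. By \eqref{size}, $\sum_nT_\eps f_n(x)$ converges to $T_\eps f(x)$ in $L_1(\M)$, uniformly in $x$. Hence $\|e(T_\eps f)e\|_\infty\leq\sum_n2^{-n}\lambda=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
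We may assume that all $\eps_j<1$. The weak limit $T_0$ is bounded on $L_2(\R^d)$ and satisfies \eqref{rep}, so Lemma \ref{parcet} defines it on $L_p(\cN)$. Put $R_j=T_{\eps_j}-T_0$. For $\phi\in C_c^1(\R^d)$, the functions $R_j\phi$ vanish outside a fixed compact set, and
$$T_{\eps_j}\phi(x)=T_1\phi(x)+\int_{\eps_j<|x-y|\leq1}k(x,y)(\phi(y)-\phi(x))\,dy+\phi(x)I_{\eps_j}(x).$$
The middle term converges by \eqref{size}. An almost everywhere limit of $T_{\eps_j}\phi$ must agree with the weak limit $T_0\phi$. Thus \eqref{pv} holds if and only if $R_j\phi\to0$ a.e. for every $\phi\in C_c^1(\R^d)$.

Assume \eqref{pv}; we use the usual density argument, as in \cite{HLX,HLRX}. Let $m\in\M$ be a projection of finite trace. By Egorov's theorem, $R_j\phi\to0$ uniformly outside a set $E$ of arbitrarily small measure. The projections $1-\chi_E\otimes m$ then show that $R_j(\phi\otimes m)\to0$ b.a.u. The same follows on the linear span $\mathcal D$ of these tensors, which is dense in $L_p(\cN)$.

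Next, for $h\in L_p(\cN)$ and $\lambda>0$ there is a projection $e$ with
$$\sup_j\|e(R_jh)e\|_\infty\leq\lambda,\qquad\varphi(e^\perp)\leq K\lambda^{-p}\|h\|_p^p,$$
where $K$ does not depend on $h$ or $\lambda$. Indeed, for $T_{\eps_j}h$ use (ii) if $p=1$, and spectral projections of the majorants in the proof of (i) if $p>1$. For $T_0h$ use a spectral projection of $|T_0h|$ and Lemma \ref{parcet}. Given $f\in L_p(\cN)$ and $\delta>0$, we can therefore choose $f_n\in\mathcal D$ and projections $e_n$, $n\geq1$, with
$$\varphi(e_n^\perp)<\frac\delta{2^n},\quad\sup_j\|e_nR_j(f-f_n)e_n\|_\infty\leq\frac1n,\quad\lim_j\|e_n(R_jf_n)e_n\|_\infty=0.$$
Then $e=\bigwedge_ne_n$ satisfies $\varphi(e^\perp)<\delta$ and $\|e(R_jf)e\|_\infty\to0$.

Conversely, assume b.a.u. convergence on $L_p(\cN)$. Fix $\phi\in C_c^1(\R^d)$ and a projection $m$ with $0<\tau(m)<\infty$. Let $D$ be the bounded set where $R_j\phi$ does not tend to $0$. Suppose that $\|e(R_j\phi\otimes m)e\|_\infty\to0$, and put $w=e(\chi_D\otimes m)e$. Scalar functions are central in $\cN$, so $w$ vanishes outside $D$ and $\|(R_j\phi)w\|_\infty\to0$. This forces $w=0$, that is, $\chi_D\otimes m\leq e^\perp$. Hence $|D|\tau(m)\leq\varphi(e^\perp)$, which can be made arbitrarily small. So $|D|=0$, and \eqref{pv} holds.
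\end{proof}

We finish by showing that \eqref{pv} is a real restriction. The construction is modelled on the familiar lacunary examples of symbols in the class $S^0_{1,1}$; see \cite[Chapter VII, \S1]{St}.

\begin{example}\label{ex}
Let $d=1$. Take a nonzero Schwartz function $\psi$ whose Fourier transform $\widehat\psi(\xi)=\int\psi(t)e^{-2\pi it\xi}dt$ is nonnegative and supported in $(1,2)$. With $\psi_n(t)=2^n\psi(2^nt)$, set
$$Tu(x)=\sum_{n\geq1}e^{2\pi i2^nx}(\psi_n*u)(x),\qquad k(x,y)=\sum_{n\geq1}e^{2\pi i2^nx}\psi_n(x-y).$$
The functions $\psi_n*u$ have spectra in the disjoint intervals $2^n(1,2)$, and the terms of $Tu$ have spectra in the disjoint intervals $2^n(2,3)$. So $T$ is bounded on $L_2(\R)$. For $l=0,1$,
$$|\nabla^lk(x,y)|\leq C_\psi\sum_{n\geq1}\frac{2^{n(1+l)}}{(1+2^n|x-y|)^3}\leq\frac{C_\psi'}{|x-y|^{1+l}}.$$
Thus $T$ is a CZ operator with standard kernel $k$.

Let $\Psi(t)=\int_{-t}^t\psi$. Since $\int\psi=0$, we have $|\Psi(t)|\leq C_\psi\min(t,1/t)$. Since $\psi(0)>0$, there is $c>0$ with $\min_{[c,2c]}|\Psi|>0$. The functions
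$$I_\eps(x)=\sum_{n\geq1}\big(\Psi(2^n)-\Psi(2^n\eps)\big)e^{2\pi i2^nx},\qquad0<\eps<1,$$
are uniformly bounded. If they converged a.e. along some $\eps_j\to0$, they would converge in $L_2(0,1)$. By Parseval's identity, $(\Psi(2^n\eps_j))_{n\geq1}$ would then converge in $\ell_2$, and the limit would be $0$ because each coordinate tends to $0$. But for every large $j$ there is $n\geq1$ with $2^n\eps_j\in[c,2c]$, a contradiction. So \eqref{pv} fails along every sequence $\eps_j\to0$, although the $T_\eps$ are uniformly bounded on $L_2(\R)$ and hence converge weakly along some such sequence.
\end{example}

\end{document}
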